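\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,bbm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\title{Exact comparison of hairy graph homologies for cyclic operads, dioperads, and operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\fb}{\mathsf{FB}}
\newcommand{\tfb}{\fb\times\fb}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\db}{\mathsf{db}}
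\newcommand{\uwb}{\mathsf{uwb}}
\newcommand{\dwb}{\mathsf{dwb}}
\newcommand{\cpd}{\mathscr{C}}
\newcommand{\diopd}{\mathscr{D}}
\newcommand{\opd}{\mathscr{O}}
\newcommand{\unwall}{\mathsf{d}\mathcal{J}}
\newcommand{\dupsilon}{\mathsf{d}\upsilon}
\newcommand{\two}{\mathbf{2}}
\newcommand{\gc}{\mathsf{G}}
\newcommand{\kz}{\mathsf{K}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\fW}{\mathsf{W}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\aut}{\mathrm{Aut}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We calculate the hairy graph homology of the cyclic operad associated to a dioperad, and of the dioperad associated to a cyclic operad, in terms of that of the original object. Both calculations are given by explicit exact functors and include the full action of the relevant Brauer category. The hairy graph homology of the underlying operad of a cyclic operad is also calculated; this requires graphs of genus zero and one, of both parities. These results answer three questions left open by Powell.

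We then classify the rules for colouring the legs of a cyclic operad as inputs and outputs that preserve isomorphisms on hairy graph homology. There are exactly eight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero. A cyclic operad $\cpd$ has an even hairy graph complex $\gc_+(\cpd)$ and an odd one $\gc_-(\cpd)$ \cite{Kon,CV,CKV,GK}. A dioperad $\diopd$ has complexes $\gc_\pm(\diopd)$ built from directed graphs; for operads, these are related to the wheeled bar construction studied by Dotsenko \cite{Dot}. Units are not required and graphs need not be connected.

Powell \cite{P1,P2,P3} identified all of these as Koszul complexes. For $\eta=\pm$, this makes $\gc_\eta(\cpd)$ a complex of modules over the twisted upward Brauer category $(\kk\ub)_{(-\eta;\eta)}$, and $\gc_\eta(\diopd)$ a complex of modules over the walled category $(\kk\uwb)_\eta$. In both cases the generators act by cutting an edge into two hairs.

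In \cite{P3}, he compares these complexes along the functors between dioperads and cyclic operads given by
\[
(\amalg_*\diopd)(X)=\bigoplus_{X=X_1\amalg X_2}\diopd(X_1,X_2),
\qquad
(\amalg^*\cpd)(X,Y)=\cpd(X\amalg Y).
\]
His main result \cite[Theorem 3]{P3} calculates $H_*\gc_\eta(\amalg_*\diopd)$ from $H_*\gc_\eta(\diopd)$, but only as a representation of the symmetric groups. In the other direction, \cite[Theorem 2]{P3} embeds the restriction $\upsilon^*\gc_\eta(\cpd)$ in $\gc_\eta(\amalg^*\cpd)$, without calculating the homology of the latter. For the underlying operad of $\cpd$, no comparison morphism is obtained. All three limitations are pointed out in the introduction to \cite{P3}. Our first three theorems remove them.

\begin{THM}
\label{THM:R}
There is an explicit exact, faithful functor $\fR$ from $(\kk\uwb)_\eta$-modules to $(\kk\ub)_{(-\eta;\eta)}$-modules such that, for every dioperad $\diopd$, there are natural isomorphisms
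\[
\gc_\eta(\amalg_*\diopd)\cong\fR\,\gc_\eta(\diopd),
\qquad
H_*\gc_\eta(\amalg_*\diopd)\cong\fR\,H_*\gc_\eta(\diopd)
\]
of complexes of $(\kk\ub)_{(-\eta;\eta)}$-modules and of graded $(\kk\ub)_{(-\eta;\eta)}$-modules respectively.
\end{THM}

Forgetting everything but the symmetric group actions recovers \cite[Theorem 3]{P3}. In the next statement, $\chi_s$ is the character of $\sym_2\wr\sym_s$ that takes the value $\eta$ on the generator of each $\sym_2$ and on each transposition of $\sym_s$.

\begin{THM}
\label{THM:W}
There is an explicit exact, faithful functor $\fW$ from $(\kk\ub)_{(-\eta;\eta)}$-modules to $(\kk\uwb)_\eta$-modules such that, for every cyclic operad $\cpd$, there are natural isomorphisms
\[
\gc_\eta(\amalg^*\cpd)\cong\fW\,\gc_\eta(\cpd),
\qquad
H_*\gc_\eta(\amalg^*\cpd)\cong\fW\,H_*\gc_\eta(\cpd)
\]
of complexes of $(\kk\uwb)_\eta$-modules and of graded $(\kk\uwb)_\eta$-modules respectively. In particular,
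\[
H_*\gc_\eta(\amalg^*\cpd)(X,Y)\cong\bigoplus_{s\geq0}
H_*\gc_\eta(\cpd)\big(X\amalg Y\amalg(\two\times\mathbf{s})\big)\otimes_{\sym_2\wr\sym_s}\chi_s .
\]
\end{THM}

Powell's inclusion corresponds to the summand $s=0$, so it is injective in homology.

The underlying operad $\opd_\cpd\subset\amalg^*\cpd$ is the part with exactly one output. Write $\gc^g_\eta(\cpd)$ for the subcomplex spanned by the connected graphs of genus $g$.

\begin{THM}
\label{THM:opd}
For every cyclic operad $\cpd$, there is a natural multiplicative morphism
$j_\eta:\upsilon^*\gc_\eta(\cpd)\rightarrow\gc_\eta(\opd_\cpd)$
of complexes of $(\kk\uwb)_\eta$-modules. The connected part of $\gc_\eta(\opd_\cpd)(X,Y)$ is naturally isomorphic to
\[
\begin{cases}
\gc^0_\eta(\cpd)(X\amalg Y)&\text{if }|Y|=1,\\
\gc^1_+(\cpd)(X)\oplus\gc^1_-(\cpd)(X)&\text{if }Y=\emptyset,\\
0&\text{otherwise,}
\end{cases}
\]
and $H_*\gc_\eta(\opd_\cpd)$ is the free graded-commutative algebra on the homology of these complexes.
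\end{THM}

The module structure is described in Remark \ref{rem:opd_module}. Example \ref{exam:parity} shows that the even homology of $\cpd$ alone does not determine the even homology of $\opd_\cpd$.

One would like a similar result for every sub-dioperad of $\amalg^*\cpd$ defined by a condition on the numbers of inputs and outputs. A notable case is the positive part $(\amalg^*\cpd)^+$ of \cite[Section 7]{P3}, which is the one that fits Gan's original definition of a dioperad \cite{Gan}. No such general result exists, and we determine the exceptions. A \emph{colouring rule} is a set $S$ of types $(m,n)$, with $m$ inputs and $n$ outputs, that is closed under composition. It defines a sub-dioperad $\Theta_S\cpd\subset\amalg^*\cpd$; these functors were considered by Khoroshkin \cite{Kh} in connection with Koszulness. Call a morphism a \emph{graph equivalence} if it induces isomorphisms on both even and odd hairy graph homology.

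\begin{THM}
\label{THM:rules}
The functor $\Theta_S$ preserves graph equivalences if and only if $S$ is empty, consists of all types, or is one of
\[
\{n\leq1\},\quad\{n=1\},\quad\{n\geq1\},\quad\{m\leq1\},\quad\{m=1\},\quad\{m\geq1\}.
\]
\end{THM}

For any other rule, there is therefore no natural formula for the hairy graph homology of $\Theta_S\cpd$ in terms of that of $\cpd$. For the rules $\{n\geq1\}$ and $\{m\geq1\}$, the proof gives a finite filtration rather than a closed formula. We treat only the hairy graph complexes, which are the `second' Koszul complexes of \cite{P3}, and make no claim about the `first' ones.

Several ingredients have precedents. Splitting a directed edge into symmetric and antisymmetric parts is the standard way to compare directed and undirected graph complexes; see \cite{Wi,DR} for the commutative operad and \cite[Section 4]{St} for cyclic operads whose binary part is spanned by the unit. In those cases the summands with $s>0$ in Theorem \ref{THM:W} are absent. Ward \cite{Wa} relates the bar constructions of dioperads and cyclic operads, which concerns genus zero. Genus one graphs are related to dihedral homology in \cite{CKV}, and wheels to cyclic homology in \cite{Dot}; Theorem \ref{THM:opd} extends the splitting of cyclic homology into dihedral and skew-dihedral parts \cite[Section 5.2]{Lod}. For the commutative operad, \v{Z}ivkovi\'c \cite{Z} showed that graphs with a source compute graph homology of the opposite parity. The auxiliary edges in Section \ref{sect:good} adapt the `skeleton' edges used there.

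\subsection*{Organization of the paper}
\begin{itemize}
\item Part \ref{part:kz} proves the comparison isomorphisms for arbitrary modules over the twisted downward Brauer categories.
\item Part \ref{part:graph} deduces Theorems \ref{THM:R} and \ref{THM:W}, and proves Theorem \ref{THM:opd}.
\item Part \ref{part:rules} proves Theorem \ref{THM:rules}.
\end{itemize}

\tableofcontents

\part{Koszul complexes}
\label{part:kz}

\section{Modules and their Koszul complexes}
\label{sect:modules}

We begin by writing the objects of \cite{P3} in a form suited to calculation. Throughout this Part, $\sigma,\eta\in\{\pm1\}$ are arbitrary signs. The category of finite sets and bijections is denoted by $\fb$, and $\mathbf{t}=\{1,\ldots,t\}$.

\subsection{Modules}

The twisted Brauer categories are quadratic \cite[Section 2]{P3}. Their modules are therefore specified by the following operators, natural with respect to bijections.
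\begin{enumerate}
\item An \emph{upward module}, over $(\kk\ub)_{(\sigma;\eta)}$, is a $\kk\fb$-module $N$ with operators $\partial_{xy}:N(X)\to N(X\amalg\{x,y\})$ such that $\partial_{yx}=\sigma\partial_{xy}$ and $\partial_{xy}\partial_{zw}=\eta\,\partial_{zw}\partial_{xy}$.
\item A \emph{downward module}, over $(\kk\db)_{(\sigma;-\eta)}$, is a $\kk\fb$-module $M$ with operators $c_{xy}:M(X\amalg\{x,y\})\to M(X)$ such that $c_{yx}=\sigma c_{xy}$ and $c_{xy}c_{zw}=-\eta\,c_{zw}c_{xy}$.
\item \emph{Walled} upward and downward modules, over $(\kk\uwb)_\eta$ and $(\kk\dwb)_{-\eta}$, are $\kk(\tfb)$-modules with operators $\partial_{x|y}$, respectively $c_{x|y}$. These add or remove an \emph{input} $x$ in the first variable and an \emph{output} $y$ in the second. They satisfy the same commutation relations, and there is no relation involving $\sigma$.
\end{enumerate}

The restriction functors $\upsilon^*$ and $\dupsilon^*$ send an upward or downward module to the walled module with values $(X,Y)\mapsto N(X\amalg Y)$, where $\partial_{x|y}=\partial_{xy}$ or $c_{x|y}=c_{xy}$. For a walled downward module $F$, the downward module $\unwall F$ has underlying object $\amalg_*F$. On it, $c_{xy}$ acts by $c_{x|y}$ if $x$ is an input and $y$ an output, by $\sigma c_{y|x}$ in the opposite case, and by zero otherwise \cite[Section 6]{P3}.

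\subsection{Symbols}

\begin{nota}
For a sign $\tau$ and a $\kk\fb$-module $N$, put
\[
\pr^\tau N(X)=\bigoplus_{t\geq0}N\big(X\amalg(\two\times\mathbf{t})\big)\otimes_{\sym_2\wr\sym_t}(\kk^\tau;\kk^\eta),
\]
where each $\sym_2$ acts on $(\kk^\tau;\kk^\eta)$ by $\tau$ and transpositions of $\sym_t$ act by $\eta$. This space is spanned by \emph{symbols} $[e_1,\ldots,e_t;n]$, in which the $e_i=(a_i,b_i)$ are disjoint ordered pairs and $n\in N(X\amalg\{a_1,b_1,\ldots,a_t,b_t\})$. The names of the $a_i,b_i$ are immaterial. Reversing a pair multiplies a symbol by $\tau$, and transposing two pairs multiplies it by $\eta$. Define
\[
\kappa^\tau_{xy}[e_1,\ldots,e_t;n]=\sum_i\eta^{i-1}[e_1,\ldots,\widehat{e_i},\ldots,e_t;\,n^i_{xy}+\tau\,n^i_{yx}],
\]
where $n^i_{xy}$ is obtained from $n$ by renaming $a_i$ as $x$ and $b_i$ as $y$.

For a $\kk(\tfb)$-module $N$, \emph{walled symbols} are defined in the same way, using pairs $e_i=(a_i|b_i)$ with $a_i$ an input and $b_i$ an output. These pairs cannot be reversed. The operator $\kappa_{x|y}$ is given by the above formula without the terms $\tau\,n^i_{yx}$.
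\end{nota}

Cutting two pairs in the two possible orders gives signs that differ by $\eta$, so these operators $\eta$-commute. Also $\kappa^\tau_{yx}=\tau\kappa^\tau_{xy}$.

For a downward module $M$ and a walled downward module $F$, the second Koszul complexes of \cite[Section 10]{P3} are
\[
\kz(M)=(\kk\ub)_{(\sigma;\eta)}^\sharp\otimes_{\kk\fb}M,
\qquad
\kz(F)=(\kk\uwb)_\eta^\sharp\otimes_{\kk(\tfb)}F,
\]
where $\sharp$ denotes the vector space dual.

\begin{lem}
\label{lem:symbols}
The complex $\kz(M)$ is $\pr^\sigma M$, with $\partial_{xy}=\kappa^\sigma_{xy}$ and
\[
d[e_1,\ldots,e_t;m]=\sum_i\eta^{t-i}[e_1,\ldots,\widehat{e_i},\ldots,e_t;\,c_{e_i}m].
\]
The complex $\kz(F)$ is the space of walled symbols, with $\partial_{x|y}=\kappa_{x|y}$ and the same formula for $d$.
\end{lem}

\begin{proof}
The morphisms $f=\partial_{e_t}\cdots\partial_{e_1}$ with a given source and target, taken up to sign, together with their composites with bijections, form a basis of the corresponding morphism space. Identify $[e_1,\ldots,e_t;m]$ with $f^\vee\otimes m$, where $f^\vee$ is the dual basis element. The left action is dual to precomposition, so it removes a pair after moving it to the first position. The differential is the sum, over all pairs $e$, of the dual of postcomposition with $\partial_e$ tensored with $c_e$. It therefore removes a pair after moving it to the last position.
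\end{proof}

If $m$ is a section over a set $Z$ of inputs, outputs or uncoloured elements, give $[e_1,\ldots,e_t;m]$ the degree $\lfloor|Z|/2\rfloor$. The module structure preserves this degree and $d$ lowers it by one.

\section{The comparison functors}
\label{sect:functors}

We now define $\fR$ and $\fW$ and prove the comparison isomorphisms for arbitrary modules. The outer symbols introduced by these functors are written with angle brackets, and $\underline f$ abbreviates $f_1,\ldots,f_s$.

\subsection{Definitions}

\begin{defn}
\label{defn:RW}
\
\begin{enumerate}
\item For a walled upward module $N$, let $\fR N\subset\pr^\sigma\amalg_*N$ be spanned by the symbols in which each pair consists of two inputs or of two outputs. Put
\[
\partial_{xy}\langle\underline f;n\rangle=\kappa^\sigma_{xy}\langle\underline f;n\rangle+\eta^s\langle\underline f;\,\partial_{x|y}n+\sigma\,\partial_{y|x}n\rangle .
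\]
\item For an upward module $N$, let $\fW N(X,Y)=\pr^{-\sigma}N(X\amalg Y)$. Put
\[
\partial_{x|y}\langle\underline f;n\rangle=\kappa^{-\sigma}_{xy}\langle\underline f;n\rangle+\eta^s\langle\underline f;\,\partial_{xy}n\rangle .
\]
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:exact}
These formulas define exact, faithful functors $\fR$, from walled upward modules to upward modules, and $\fW$, in the other direction.
\end{lem}

\begin{proof}
Each operator is a sum of two terms. The first terms $\eta$-commute with one another, as do the second terms. A first term $\eta$-commutes with a second term, because cutting changes $\eta^s$ to $\eta^{s-1}$. In the case of $\fR$, both terms satisfy $\partial_{yx}=\sigma\partial_{xy}$. Thus we obtain modules.

The values of both functors are direct sums of coinvariants, under finite groups, of values of $N$. This gives exactness. The summands with $s=0$ contain all the values of $N$, which gives faithfulness.
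\end{proof}

Both functors are applied to complexes degree by degree.

\subsection{From walled to unwalled}

\begin{thm}
\label{thm:R}
For a walled downward module $F$, there is a natural isomorphism of complexes of upward modules
\[
\varphi:\fR\,\kz(F)\longrightarrow\kz(\unwall F),
\qquad
\big\langle\underline f;[e_1,\ldots,e_t;m]\big\rangle\longmapsto[\underline f,e_1,\ldots,e_t;m],
\]
where a walled pair $(a|b)$ is read as the ordered pair $(a,b)$.
\end{thm}

\begin{proof}
The space $\pr^\sigma\amalg_*F(X)$ splits according to the colouring of $X$ and the wreath product orbit of the colouring of the pairs. Such an orbit is determined by the numbers $r_1,r_2,r_3$ of pairs with two inputs, with two outputs, and with one of each. Choose the representative that lists the pairs in this order, with the input first in each mixed pair. Its stabilizer is
\[
(\sym_2\wr\sym_{r_1})\times(\sym_2\wr\sym_{r_2})\times\sym_{r_3}.
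\]
Coinvariants under the last factor give $\kz(F)$, and coinvariants under the other two then give $\fR\,\kz(F)$. Hence $\varphi$ is bijective.

On $\unwall F$, the operator $c_{f_j}$ vanishes, since $f_j$ is not mixed. The pair $e_i$ is in position $s+i$ out of $s+t$, so it is contracted with the sign $\eta^{t-i}$. Thus $d\varphi=\varphi d$.

Finally, apply $\kappa^\sigma_{xy}$ to $[\underline f,e_1,\ldots,e_t;m]$. Cutting the pairs $f_j$ gives the first term in Definition \ref{defn:RW}(1). Cutting $e_i$ gives $m^i_{xy}+\sigma m^i_{yx}$, with the sign $\eta^s\eta^{i-1}$. These terms add up to the action of $\eta^s(\kappa_{x|y}+\sigma\kappa_{y|x})$ on the inner symbol, which is the second term.
\end{proof}

\subsection{From unwalled to walled}

For an ordered pair $e=(a,b)$, put $e^\pm=(a|b)\pm\sigma\,(b|a)$, and extend walled symbols multilinearly in their pairs.

\begin{thm}
\label{thm:W}
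For a downward module $M$, there is a natural isomorphism of complexes of walled upward modules $\fW\,\kz(M)\to\kz(\dupsilon^*M)$. In degree $k$ it is $2^{-k}\psi$, where
\[
\psi\big\langle f_1,\ldots,f_s;[e_1,\ldots,e_t;m]\big\rangle=[f_1^-,\ldots,f_s^-,e_1^+,\ldots,e_t^+;m].
\]
\end{thm}

\begin{proof}
Reversing $e$ multiplies $e^\pm$ by $\pm\sigma$, so $\psi$ is well defined. The part of $\kz(\dupsilon^*M)(X,Y)$ with $r$ pairs is
\[
M\big(X\amalg Y\amalg(\two\times\mathbf{r})\big)\otimes_{\sym_r}\kk^\eta.
\]
Decompose the first factor into simultaneous eigenspaces for the $r$ reversals. The group $\sym_r$ permutes these eigenspaces, and its orbits are indexed by the number $s$ of eigenvalues equal to $-\sigma$. The stabilizer of a representative is $\sym_s\times\sym_{r-s}$. Each eigenspace is identified with the corresponding coinvariants by the operators $e\mapsto e^\pm$. Hence $\psi$ is bijective.

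Cutting $e_i^+$ with $\kappa_{x|y}$ produces $m^i_{xy}+\sigma m^i_{yx}$, and cutting $f_j^-$ produces the same expression with $-\sigma$ in place of $\sigma$. These are the two terms of Definition \ref{defn:RW}(2), so $\psi$ is a module morphism.

Contracting $f_j^-$ applies $c_{ab}-\sigma c_{ba}=0$, whereas contracting $e_i^+$ applies $c_{ab}+\sigma c_{ba}=2c_{ab}$. Therefore $d\psi=2\psi d$, and the factor $2^{-k}$ makes $\psi$ a chain map. This factor does not affect the module structure, which preserves the degree.
\end{proof}

\begin{rem}
The symbols $[e_1^+,\ldots,e_t^+;m]$ span the image of the inclusion $\upsilon^*\kz(M)\hookrightarrow\kz(\dupsilon^*M)$ of \cite[Section 13]{P3}. By Theorem \ref{thm:W}, this image is a direct summand as a complex of $\kk(\tfb)$-modules.
\end{rem}

\begin{rem}
With Lemma \ref{lem:symbols} taken as the definition of $\kz$, the proof of Theorem \ref{thm:R} is valid over any commutative ring, and that of Theorem \ref{thm:W} whenever $2$ is invertible. Characteristic zero is used for the exactness in Lemma \ref{lem:exact}.
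\end{rem}

\part{Application to graph complexes}
\label{part:graph}

\section{Cyclic operads and dioperads}
\label{sect:graphs}

From now on $\sigma=-\eta$. As in \cite{P3}, cyclic operads vanish on $\emptyset$ and dioperads vanish on $(\emptyset,\emptyset)$.

\subsection{The graph complexes}

For a cyclic operad $\cpd$, let $M_\eta(\cpd)$ be the exterior algebra (if $\eta=+$) or the symmetric algebra (if $\eta=-$) on $\cpd$ for Day convolution. It is spanned by monomials $p_1\cdots p_v$ with $p_i\in\cpd(Z_i)$, and transposing two factors multiplies a monomial by $\sigma$. It is a downward module \cite[Section 8]{P3}: if $x\in Z_1$ and $y\in Z_2$, then
\[
c_{xy}(p_1\cdots p_v)=(p_1\circ_{x,y}p_2)\,p_3\cdots p_v,
\]
and $c_{xy}$ acts by zero if $x$ and $y$ lie in the same $Z_i$. The same formulas define a walled downward module $M_\eta(\diopd)$ for a dioperad $\diopd$. The hairy graph complexes are
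\[
\gc_\eta(\cpd)=\kz(M_\eta(\cpd)),\qquad\gc_\eta(\diopd)=\kz(M_\eta(\diopd)).
\]

A symbol $[e_1,\ldots,e_t;p_1\cdots p_v]$ is a decorated graph. Its vertices are the non-empty sets of half-edges $Z_i$, its edges are the $e_i$, and its hairs are the remaining half-edges. In the walled case, each edge is directed away from the vertex at which its half-edge is an output. The differential contracts the edges that are not loops, and $\partial$ cuts edges. We grade these complexes by the number of vertices. The isomorphisms of Section \ref{sect:functors} preserve this grading too.

Concatenation of symbols is the disjoint union of graphs. It makes $\gc_\eta$ the free graded-commutative algebra, for Day convolution, on its connected part. The relevant parity is the number of vertices for $\eta=+$ and the number of edges for $\eta=-$. Both $d$ and $\partial$ are derivations. By the K\"unneth theorem, $H_*\gc_\eta$ is free on the homology of the connected part.

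\subsection{The comparisons}

\begin{proof}[Proof of Theorems \ref{THM:R} and \ref{THM:W}]
By \cite[Section 9]{P3}, there are natural isomorphisms of modules
\[
M_\eta(\amalg_*\diopd)\cong\unwall M_\eta(\diopd),\qquad M_\eta(\amalg^*\cpd)\cong\dupsilon^*M_\eta(\cpd).
\]
Theorems \ref{thm:R} and \ref{thm:W} give the isomorphisms of complexes, and Lemma \ref{lem:exact} allows us to pass to homology. The last formula of Theorem \ref{THM:W} is the definition of $\fW$, since $-\sigma=\eta$.
\end{proof}

The first part of the next result extends \cite[Corollary 4]{P3} from operads to dioperads.

\begin{cor}
\label{cor:unit}
If $\diopd$ and $\cpd$ have units, then
\[
H_*\gc_\eta(\amalg_*\diopd)(\emptyset)\cong H_*\gc_\eta(\diopd)(\emptyset,\emptyset),
\qquad
H_*\gc_\eta(\amalg^*\cpd)(\emptyset,\emptyset)\cong H_*\gc_\eta(\cpd)(\emptyset),
\]
and all four homologies vanish in the presence of hairs.
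\end{cor}

\begin{proof}
For a cyclic operad with unit, the homology vanishes on non-empty sets \cite[Theorem 10.1]{P1}. This applies to $\cpd$ and to $\amalg_*\diopd$. Since $N(X,Y)$ is a summand of $\fR N(X\amalg Y)$, Theorem \ref{THM:R} gives the vanishing for $\diopd$. Only the summands with $s=0$ now remain in Theorems \ref{THM:R} and \ref{THM:W}.
\end{proof}

\section{The underlying operad}
\label{sect:opd}

Fix a cyclic operad $\cpd$ and write $\opd=\opd_\cpd$. Consider a graph with input hairs $X$ and output hairs $Y$. Call a direction of its edges \emph{admissible} if each vertex has exactly one output. The admissibly directed graphs span $\gc_\eta(\opd)$.

\subsection{The comparison morphism}

\begin{lem}
\label{lem:admissible}
Contracting a non-loop edge induces a bijection on admissible directions. A connected graph of genus $g$ has an admissible direction if and only if $g+|Y|=1$. If $g=0$, this direction is unique. If $g=1$, there are two, related by reversing the cycle.
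\end{lem}

\begin{proof}
The unique output of the merged vertex belongs to one end of the contracted edge, and that edge must be directed away from the other end. This gives the bijection. Contracting a spanning tree reduces the remaining assertions to graphs with one vertex, where they are clear.
\end{proof}

Define $j_\eta:\upsilon^*\gc_\eta(\cpd)\to\gc_\eta(\opd)$ by
\[
j_\eta[e_1,\ldots,e_t;P]=\sum\sigma^{k}[e_1',\ldots,e_t';P].
\]
The sum is over admissible directions, $e_i'$ is $(a_i|b_i)$ or $(b_i|a_i)$ accordingly, and $k$ counts the pairs that have been reversed.

\begin{prop}
\label{prop:j}
The map $j_\eta$ is a multiplicative morphism of complexes of walled upward modules.
\end{prop}

\begin{proof}
Multiplicativity is clear. The map commutes with $d$ by Lemma \ref{lem:admissible} and the relation $c_{ba}=\sigma c_{ab}$. Both $\partial_{x|y}j_\eta$ and $j_\eta\partial_{xy}$ are sums over an edge, a naming of its two halves as the input $x$ and the output $y$, and an admissible direction of the cut graph. Corresponding terms have the same sign.
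\end{proof}

\subsection{Changing parity}

Suppose that $|Y|\leq1$. Let $w$ be an admissibly directed decorated graph with $v$ vertices and ordered edges $e_1,\ldots,e_t$. Let $p_i$ decorate the vertex whose output lies on $e_i$, and let $p_0$ decorate the vertex with the output hair, if there is one. Put
\[
\{w\}_\eta=\sigma^v[e_1,\ldots,e_t;\,p_t\cdots p_1p_0],
\]
omitting $p_0$ if $Y=\emptyset$. Transposing two edges multiplies this by $\sigma\eta=-1$, for either $\eta$. Hence $\theta\{w\}_{-\eta}=\{w\}_\eta$ defines a linear isomorphism $\theta:\gc_{-\eta}(\opd)(X,Y)\to\gc_\eta(\opd)(X,Y)$.

\begin{lem}
\label{lem:theta}
The map $\theta$ commutes with $d$, and with the operators $\partial_{x|y}$ defined on graphs without output hairs. Suppose that $w,w'$ have $t,t'$ edges, that $w$ has no output hair and that $w'$ has at most one. Then $\theta(ww')=(-1)^{tt'}\theta(w)\theta(w')$.
\end{lem}

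\begin{proof}
By antisymmetry in the edges, it suffices to compare the terms that contract $e_t$ and those that cut $e_1$. Suppose that the input of $e_t$ belongs to $p_i$, with $i<t$. Move $p_i$ to the front, compose it with $p_t$, and move the result back to the place of $p_i$. The total sign is $\sigma$, so the term is $\{w/e_t\}_\eta$. If $Y=\emptyset$, cutting $e_1$ makes $p_1$ the vertex with the output hair, and the term is $\{w\setminus e_1\}_\eta$. Both descriptions are independent of $\eta$. Finally, reordering the vertices gives $\{w\}_\eta\{w'\}_\eta=\sigma^{tt'}\{w\amalg w'\}_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:opd}]
The morphism is given by Proposition \ref{prop:j}. By Lemma \ref{lem:admissible}, the connected part vanishes for $|Y|>1$, and $j_\eta$ identifies it with $\gc^0_\eta(\cpd)(X\amalg Y)$ for $|Y|=1$.

Suppose that $Y=\emptyset$. For connected $w$, let $\overline w$ be obtained by reversing the cycle, keeping the order of the edges. Then $\rho\{w\}_\eta=\{\overline w\}_\eta$ defines an involution that commutes with $\theta$. If the cycle has length $\ell$, the reversal changes $\ell$ pairs, and it changes the correspondence between edges and vertices by an $\ell$-cycle. So $j_\eta$ sends the undirected symbol underlying $\{w\}_\eta$ to
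\[
\{w\}_\eta+\sigma^\ell\sigma^{\ell-1}\{\overline w\}_\eta=(1+\sigma\rho)\{w\}_\eta.
\]
Moreover, $j_\eta$ is injective on $\gc^1_\eta(\cpd)(X)$, since following it by the map that forgets directions is multiplication by $2$. Thus $j_\eta$ identifies $\gc^1_\eta(\cpd)(X)$ with the $\sigma$-eigenspace of $\rho$. Similarly, the chain map $\theta j_{-\eta}$ identifies $\gc^1_{-\eta}(\cpd)(X)$ with the $(-\sigma)$-eigenspace. This gives the required direct sum. The statement on homology follows from Section \ref{sect:graphs}.
\end{proof}

\begin{rem}
\label{rem:opd_module}
The proof also determines the module structure. As $\partial_{x|y}$ is a derivation, it suffices to know it on connected graphs, where
\[
\partial_{x|y}\,j_\eta=j_\eta\,\partial_{xy},
\qquad
\partial_{x|y}\,\theta j_{-\eta}=\theta j_{-\eta}\,\partial_{xy}.
\]
The right-hand sides are expanded using Proposition \ref{prop:j} and Lemma \ref{lem:theta}. They involve only the cutting operators of $\gc_\pm(\cpd)$ in genus at most one, and the identification $j_\eta^{-1}\theta j_{-\eta}$ of the two genus zero parts. These formulas pass to homology.
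\end{rem}

\begin{exam}
\label{exam:parity}
Regard a unital commutative algebra $R$ as a cyclic operad supported on $\two$, with trivial $\sym_2$-action. The connected graphs are chains and circles. The chains form the acyclic bar complex of $R$. The directed circles form Connes' complex, with homology $HC_{*-1}(R)$.

The inclusion $\kk\to\kk[x]$ is injective on cyclic homology, with cokernel $x\kk[x]\subset HC_0$ \cite[Section 3.2]{Lod}. These classes are loops with one vertex. They are fixed by $\rho$, so they belong to $\gc^1_-$. Consequently the inclusion is an isomorphism on the even hairy graph homology of the cyclic operads. For the underlying operads, the even homologies in degree one are $\kk$ and $\kk[x]$.
\end{exam}

\part{Colouring rules}
\label{part:rules}

\section{Rules that preserve graph equivalences}
\label{sect:good}

This section proves the `if' part of Theorem \ref{THM:rules}, using graph complexes with coefficients.

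\begin{defn}
A \emph{colouring rule} is a subset $S\subset\nat^2\setminus\{(0,0)\}$ with the following property: if $(m,n),(m',n')\in S$ and $m,n'\geq1$, then
\begin{equation}
\label{eqn:closed}
(m+m'-1,\,n+n'-1)\in S\cup\{(0,0)\}.
\end{equation}
The sub-dioperad $\Theta_S\cpd\subset\amalg^*\cpd$ is the part supported on the pairs $(X,Y)$ with $(|X|,|Y|)\in S$.
\end{defn}

Reversing all directions shows that exchanging $m$ and $n$ does not affect whether $\Theta_S$ preserves graph equivalences.

\subsection{Coefficients}

Fix a genus $g$ and hairs $(X,Y)$. Consider the connected graphs $G$ of this type, with the morphisms generated by isomorphisms and contractions of non-loop edges. A \emph{coefficient system} is a functor $\Phi$ from this category to non-negatively graded chain complexes. Put
\[
\gc_\eta(\cpd;\Phi)=\bigoplus_{[G]}\Big(\bigotimes_{Z\in V(G)}\cpd(Z)\otimes\ori_\eta(G)\otimes\Phi(G)\Big)_{\aut(G)},
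\]
where $\ori_-(G)=\det E(G)$ and $\ori_+(G)=\det V(G)\otimes\bigotimes_{e}\det(e)$. The differential is the total differential formed from edge contraction and the differential of $\Phi$. A contraction that would leave no half-edges contributes zero, since $\cpd(\emptyset)=0$.

The constant system $\kk$ gives $\gc_\eta^g(\cpd)$. The system $\det H_1(G)$ gives $\gc^g_{-\eta}(\cpd)$, by the usual identification $\ori_+\cong\ori_-\otimes\det H_1$; see \cite[Section 4]{GK} and \cite[Section 2]{CV}. Let $\Phi_S(G)$ have as basis the directions of $G$ for which every vertex has type in $S$. Then $\gc_\eta(\cpd;\Phi_S)$ is the connected genus $g$ part of $\gc_\eta(\Theta_S\cpd)(X,Y)$.

Call $\Phi$ \emph{good} if $\gc_\eta(-;\Phi)$ sends graph equivalences to quasi-isomorphisms for both values of $\eta$. Thus $\kk$ and $\det H_1$ are good, and our aim is to show that each $\Phi_S$ is good. The construction is exact in $\Phi$. Filtering by the number of vertices shows that it also preserves quasi-isomorphisms of coefficient systems. Hence goodness is invariant under shifts and quasi-isomorphisms, and it has the two-out-of-three property in short exact sequences.

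\begin{rem}[Cutting principle]
\label{rem:cutting}
Suppose that, in a complex of decorated graphs, each graph has a distinguished set of edges that the differential never contracts or alters. Cutting these edges leaves connected pieces. The complex splits according to the graph $\Gamma$ that records the types of the pieces and how they are joined. Up to a shift and a sign character, each summand is the space of $\aut(\Gamma)$-coinvariants of a tensor product of complexes of pieces. By the K\"unneth theorem and exactness of coinvariants, a morphism that is a quasi-isomorphism on the complexes of pieces is a quasi-isomorphism.
\end{rem}

\subsection{At most one output}

\begin{prop}
\label{prop:leq1}
For $S=\{n\leq1\}$, the systems $\Phi_S$ are good.
\end{prop}

\begin{proof}
Counting outputs shows that $\Phi_S=0$ unless $g+|Y|\leq1$. If $g+|Y|=1$, every vertex has exactly one output and Theorem \ref{THM:opd} applies. Otherwise $G$ is a tree without output hairs. Exactly one vertex then has no output, and all edges point towards it. So $\Phi_S(G)$ is the space $C_0(G)$ of cellular $0$-chains, and there is an exact sequence of coefficient systems
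\[
0\to C_1(G)\to C_0(G)\to\kk\to0.
\]
The complex with coefficients in $C_1$ consists of trees with one distinguished edge, which is never contracted. Hence $C_1$ is good by the cutting principle, and so is $C_0$.
\end{proof}

\subsection{At least one output}

We first replace directions by a cell complex. Let $Q(G)$ be the set of real $1$-cochains $\xi$ on $G$ with values in $[-1,1]$ that satisfy the following condition: every vertex either carries an output hair or is the source of a directed edge on which $\xi=1$. This is a subcomplex of a cube. For a non-loop edge $e$, forgetting the coordinate $e$ defines a cellular map $Q(G)\to Q(G/e)$. Let $\Phi'(G)$ be the complex of cellular chains on $Q(G)$.

\begin{lem}
\label{lem:sphere}
The systems $\Phi'$ are good. They vanish if $g=0$ and $Y=\emptyset$.
\end{lem}

\begin{proof}
The vanishing holds because a tree has fewer edges than vertices. We exclude this case from now on.

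Consider an open cell of $Q(G/e)$. At least one end of $e$ has an output other than $e$. If both ends do, the preimage of the cell is its product with $[-1,1]$. Otherwise the preimage is its product with one endpoint of this interval. Filtering by the dimension of the cell shows that $\Phi'(G)\to\Phi'(G/e)$ is a quasi-isomorphism. We may therefore calculate the homology after contracting a spanning tree.

For a graph with one vertex, $Q$ is the cube $[-1,1]^g$ if $Y\neq\emptyset$, and its boundary if $Y=\emptyset$. In the first case, the augmentation $\Phi'\to\kk$ is a quasi-isomorphism, and we are done.

Suppose that $Y=\emptyset$ and let $\xi\in Q(G)$. Following outputs produces a directed cycle along which $\xi=1$, so $\xi$ is not a coboundary. We obtain a map
\[
Q(G)\longrightarrow H^1(G;\mathbb{R})\setminus\{0\}.
\]
It commutes with isomorphisms of graphs. It commutes with the contraction of $e$ up to the homotopy that scales $\xi(e)$ to zero. This homotopy avoids the zero class, because the directed cycle contains an edge other than the non-loop edge $e$. For a graph with one vertex, the map is a homotopy equivalence. It is therefore a homology isomorphism for all $G$.

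It follows that the kernel of the augmentation $\Phi'\to\kk$ has homology only in degree $g-1$, where it is naturally $\det H_1(G)$. By truncation, this kernel is quasi-isomorphic to a shift of $\det H_1$. It is thus good, and so is $\Phi'$.
\end{proof}

\begin{prop}
\label{prop:geq1}
For $S=\{n\geq1\}$, the systems $\Phi_S$ are good.
\end{prop}

\begin{proof}
For an edge $e$, let $J_e$ be the complex with basis the two directions $e',e''$ and an element $a_e$ in degree zero, and an element $b_e$ in degree one, with
\[
db_e=e'-e''+a_e.
\]
Reversing $e$ exchanges $e'$ and $e''$ and negates $a_e$ and $b_e$. Contraction of $e$ acts by the chain map $J_e\to\kk$ that sends $e',e''$ to $1$ and $a_e,b_e$ to $0$.

Let $\widetilde\Phi(G)\subset\bigotimes_eJ_e$ be spanned by the basis tensors for which every vertex has an output. Here an edge in state $a_e$ or $b_e$ counts as an input at both ends. This subspace is stable under the differential and under contractions, so $\widetilde\Phi$ is a coefficient system containing $\Phi_S$.

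Filter $\widetilde\Phi(G)$ by the number of undirected edges. The associated graded differential is $b_e\mapsto a_e$, so all the graded pieces other than $\Phi_S(G)$ are acyclic. Hence $\Phi_S\to\widetilde\Phi$ is a quasi-isomorphism.

Next, filter $\widetilde\Phi$ by the number of edges in state $a_e$. In the associated graded system, these edges are never contracted or altered. Cut each of them into two input hairs. On the remaining edges we have $J_e/\kk a_e$, which is the cellular chain complex of $[-1,1]$. So each connected piece carries the system $\Phi'$. The graded systems are good, by Lemma \ref{lem:sphere} and the cutting principle.

This filtration is finite. Indeed, by Lemma \ref{lem:sphere}, each piece of a non-zero term has an output hair or positive genus. There are thus at most $g+|Y|$ pieces and at most $2g+|Y|$ cut edges. It follows that $\widetilde\Phi$ is good, and hence so is $\Phi_S$.
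\end{proof}

The empty rule is trivial. The rule consisting of all types is covered by Theorem \ref{THM:W}, and $\{n=1\}$ by Theorem \ref{THM:opd}. With Propositions \ref{prop:leq1} and \ref{prop:geq1} and the symmetry between $m$ and $n$, this proves the `if' part of Theorem \ref{THM:rules}.

\section{Obstructions}
\label{sect:obstruct}

It remains to exclude all other rules. A test on trees leaves only two further candidates, and these are eliminated in genus one.

The cyclic operads used here are \emph{labelled}. This means that they are graded by labellings of the legs, that composition preserves the labels of the remaining legs, and that composition vanishes unless it joins a leg labelled $\alpha$ to a leg labelled $\beta$. Call a graph \emph{tight} if every edge joins $\alpha$ to $\beta$. Edges of any other kind are never contracted. By the cutting principle, an inclusion of labelled cyclic operads is a graph equivalence if it is a quasi-isomorphism on connected tight graphs. The tight graphs also span a direct summand of each $\gc_\eta(\Theta_S\cpd)$.

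\subsection{A test on trees}

Let $I,J$ be disjoint finite sets, not both empty. Let $V$ have basis $I\amalg J\amalg\{\alpha,\beta\}$, with the symmetric bilinear form whose only non-zero values on basis vectors are $(\alpha,\beta)=(\beta,\alpha)=1$. The spaces $V^{\otimes Z}$, for $Z\neq\emptyset$, form a cyclic operad under contraction. Let $\cpd_{I,J}$ be spanned by the tensors that label $Z$ bijectively by one of the sets
\[
u=\{\alpha,\beta\},\qquad p=I\amalg\{\alpha\},\qquad q=J\amalg\{\beta\},\qquad r=I\amalg J.
\]
This is a labelled cyclic operad, whose non-zero compositions are $uu=u$, $pu=p$, $uq=q$ and $pq=r$. Let $\mathscr{A}\subset\cpd_{I,J}$ be spanned by the tensors of type $u$.

\begin{lem}
\label{lem:test}
The inclusion $\mathscr{A}\subset\cpd_{I,J}$ is a graph equivalence.
\end{lem}

\begin{proof}
Fix the labels of the hairs. The connected tight graphs that do not come from $\mathscr A$ form three families of chains:
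\[
\{pu^k\}_{k\geq0},\qquad\{u^kq\}_{k\geq0},\qquad\{r\}\cup\{pu^kq\}_{k\geq0}.
\]
Each family has exactly one graph with $t$ edges, for every $t\geq0$. Its boundary is an alternating sum of $t$ copies of the preceding graph. The three complexes are therefore acyclic.
\end{proof}

\begin{prop}
\label{prop:test}
Suppose that $\Theta_S$ preserves graph equivalences, and that $(m_1+m_2,n_1+n_2)\in S$, where $m_i,n_i\in\nat$. Then
\begin{equation}
\label{eqn:test}
(m_1+1,n_1),\ (m_2,n_2+1)\in S
\quad\text{or}\quad
(m_1,n_1+1),\ (m_2+1,n_2)\in S.
\end{equation}
\end{prop}

\begin{proof}
Take $I$ to consist of $m_1$ inputs and $n_1$ outputs, and $J$ of $m_2$ inputs and $n_2$ outputs. The corolla $r$ is a cycle of $\gc_\eta(\Theta_S\cpd_{I,J})$. It lies in the direct summand spanned by the graphs that do not come from $\mathscr{A}$. By Lemma \ref{lem:test} and the hypothesis, it is a boundary. The only graphs whose boundary involves $r$ are the directed versions of $pq$. One of these must therefore be allowed by $S$, which is (\ref{eqn:test}).
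\end{proof}

\begin{lem}
\label{lem:classify}
Up to exchanging $m$ and $n$, a non-empty colouring rule satisfying (\ref{eqn:test}) for all such decompositions consists of all types or is one of
\[
\{n\leq1\},\quad\{n=1\},\quad\{n\geq1\},\quad\{n\text{ odd}\}.
\]
\end{lem}

\begin{proof}
Taking $(m_2,n_2)=(0,0)$ shows that, for every $(m,n)\in S$,
\begin{equation}
\label{eqn:up}
(m+1,n),\ (0,1)\in S\quad\text{or}\quad(m,n+1),\ (1,0)\in S.
\end{equation}
In particular, $S$ contains $(0,1)$ or $(1,0)$. By (\ref{eqn:closed}), the set $S\cup\{(0,0)\}$ is stable under decreasing $m$ if $(0,1)\in S$, and under decreasing $n$ if $(1,0)\in S$.

Suppose first that $S$ contains just one of these two types, say $(0,1)$. Then $S$ contains no type $(m,0)$, and (\ref{eqn:up}) shows that $S$ is stable under increasing $m$. So $S=\nat\times T$, where $1\in T$ and $0\notin T$. By (\ref{eqn:closed}), $T$ is stable under $(n,n')\mapsto n+n'-1$. If $2\in T$, we obtain $\{n\geq1\}$. Otherwise, let $n\in T$ with $n\geq3$. Applying (\ref{eqn:test}) with $n_1=2$ gives $3\in T$ and $n-2\in T$. By descent, all elements of $T$ are odd. Thus $T$ is $\{1\}$ or the set of all odd positive integers.

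Now suppose that $S$ contains both types. Then $S\cup\{(0,0)\}$ is stable under decreasing either coordinate, and it is infinite by (\ref{eqn:up}). It therefore contains an axis, say all the types $(m,0)$. If $(0,2)\in S$, composing with it turns an input into an output, so $S$ consists of all types. Otherwise $S\subset\{n\leq1\}$. Starting from $(0,1)$, condition (\ref{eqn:up}) then shows that $S$ contains every $(m,1)$.
\end{proof}

\begin{exam}
The positive rule $S=\{m,n\geq1\}$ fails even for cyclic operads that vanish on singletons. Take each of $I$ and $J$ to consist of one input and one output. Both directions of $pq$ are allowed, and their signed difference is a cycle. It is not a boundary, because $u$ must have type $(1,1)$, so that the two contractions of $puq$ cancel. Hence $(\amalg^*\cpd_{I,J})^+$ has non-zero homology with hairs. The dioperad $(\amalg^*\mathscr A)^+$ has none, by Corollary \ref{cor:unit}. Yet $\mathscr A$ and $\cpd_{I,J}$ have isomorphic hairy graph homologies, compatibly with the products and the module structures.
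\end{exam}

\subsection{The odd rule}

We use two standard facts about a unital algebra $B$. Inner automorphisms act trivially on $HC_*(B)$ \cite[Section 4.1]{Lod}. An automorphism $\gamma$ acts trivially on the Hochschild homology of $B$ with coefficients in the bimodule $B$ twisted by $\gamma$; this follows from the homotopy formula for paracyclic modules \cite[Section 2]{GJ}.

\begin{prop}
\label{prop:odd}
For $S=\{n\text{ odd}\}$, the functor $\Theta_S$ does not preserve graph equivalences.
\end{prop}

\begin{proof}
For a finite set $X$ and a function $\varepsilon:X\to\{\pm1\}$, let $B_{X,\varepsilon}$ be the algebra generated by $y^{\pm1}$ and elements $z_x$, for $x\in X$, with relations
\[
z_xz_{x'}=-z_{x'}z_x\quad(x\neq x'),\qquad yz_x=2^{\varepsilon(x)}z_xy.
\]
Let $A(X,\varepsilon)$ be its part of degree one in each $z_x$, and put $A(X)=\bigoplus_\varepsilon A(X,\varepsilon)$. Multiplication gives associative products $A(X)\otimes A(X')\to A(X\amalg X')$, with unit $1\in A(\emptyset)=\kk[y^{\pm1}]$.

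Define a labelled cyclic operad by
\[
\cpd(Z)=\bigoplus_{(a,b)}A(Z\setminus\{a,b\}),
\]
where the sum is over ordered pairs of distinct elements, $a$ is labelled $\alpha$ and $b$ is labelled $\beta$. Joining the $\alpha$-leg of one element to the $\beta$-leg of another gives their product, in this order. Let $\cpd_0\subset\cpd$ be the part supported on $\two$.

We first show that $\cpd_0\subset\cpd$ is a graph equivalence. The connected tight graphs are chains and circles. For both cyclic operads, the chains form bar complexes of unital algebras, so they are acyclic. The circles without hairs are the same for both. The circles with hairs $(X,\varepsilon)$, where $X\neq\emptyset$, form the part of Connes' complex of $B_{X,\varepsilon}$ that is multilinear in the $z_x$. We must show that this part is acyclic.

Conjugation by $y$ acts on it by $2^{\sum_x\varepsilon(x)}$. We may therefore assume that $\sum_x\varepsilon(x)=0$, so that $|X|$ is even. Choose $x\in X$, and let $B'$ be the subalgebra generated by $y^{\pm1}$ and the other $z_{x'}$. Rotate each cyclic word so that the factor containing $z_x$ comes first. This identifies our complex with the multilinear part of the Hochschild complex of $B'$ with coefficients in $B'z_x$. That bimodule is $B'$ twisted by the automorphism $\gamma$ defined by $z_xb=\gamma(b)z_x$. On the summand of degree $k$ in $y$, the automorphism $\gamma$ acts by
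\[
(-1)^{|X|-1}\,2^{-k\varepsilon(x)}\neq1.
\]
Hence every summand is acyclic, as required.

Now consider the direct summand of $\gc_\eta(\Theta_S\cpd)$ spanned by the tight circles with two output hairs $1,2$, where $\varepsilon(1)=1$ and $\varepsilon(2)=-1$. It contains no graphs from $\cpd_0$, so it suffices to show that its homology is non-zero.

A tight circle has a canonical orientation. The generators with one vertex are $c\otimes\delta$, where $c\in A(\{1,2\},\varepsilon)=\kk[y^{\pm1}]z_1z_2$ and $\delta=\pm1$ compares the direction of the loop with this orientation. They are all cycles. The generators with two vertices, decorated by $a$ and $b$, are of two kinds.
\begin{enumerate}
\item Both hairs are on the same vertex. The two edges are then directed coherently around the circle, and the boundary is $\pm(ab-ba)\otimes\delta$. This is zero, because $y$ commutes with $z_1z_2$.
\item The hairs are on different vertices. Each vertex has an odd number of outputs, so both edges leave the same vertex. One edge agrees with the orientation and the other does not. The boundary is $\pm\big(ab\otimes\delta-ba\otimes(-\delta)\big)$.
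\end{enumerate}

Let $\lambda(c)$ be the coefficient of $y^0z_1z_2$ in $c$. For $a=y^kz_1$ and $b=y^lz_2$, we have
\[
ab=2^{-l}y^{k+l}z_1z_2,\qquad ba=-2^ky^{k+l}z_1z_2,
\]
so $\lambda(ab)+\lambda(ba)=0$. The functional $c\otimes\delta\mapsto\delta\,\lambda(c)$ therefore vanishes on all boundaries. It does not vanish on the cycle $z_1z_2\otimes(+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:rules}]
The eight rules preserve graph equivalences, by Section \ref{sect:good}. Conversely, suppose that $\Theta_S$ preserves graph equivalences. By Proposition \ref{prop:test} and Lemma \ref{lem:classify}, $S$ is one of these eight rules, or $\{n\text{ odd}\}$, or $\{m\text{ odd}\}$. Proposition \ref{prop:odd} and the symmetry between $m$ and $n$ exclude the last two.
\end{proof}

\end{document}
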